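# A short proof of the support theorem for stochastic variational inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Ren–Xu support theorem for stochastic variational inequalities. Both inclusions follow from one estimate: the solution changes little when we subtract from the driving path a small process with radial drift, however large that drift is. The estimate needs only Itô's formula and Gronwall's lemma, because a change of variables cancels the radial drift exactly. The proof covers every maximal monotone operator whose domain has an interior point, and it needs less smoothness of the coefficients.

## 1. The theorem

Assume throughout that:

- $A$ is a maximal monotone operator on $\mathbb R^m$, its domain $D(A)$ has nonempty interior, and $x_0\in\overline{D(A)}$;
- $b:\mathbb R^m\to\mathbb R^m$ is Lipschitz;
- $\sigma:\mathbb R^m\to\mathbb R^{m\times d}$ is of class $C_b^2$, with columns $\sigma_1,\dots,\sigma_d$.

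Write $\|y\|_T=\sup_{t\le T}|y_t|$, and let $|K|_t$ be the total variation of $K$ on $[0,t]$.

The notation $dK\in A(X)\,dt$ has its usual meaning. The paths $X$ and $K$ are continuous, $X$ takes values in $\overline{D(A)}$, $K$ has locally finite variation, $K_0=0$, and
$$
\langle X_t-p_t,\;dK_t-q_t\,dt\rangle\ge0 \tag{1}
$$
as a measure, for all continuous paths $p,q$ with $q_t\in A(p_t)$.

Let $v$ be a continuous semimartingale in $\mathbb R^d$. An adapted pair $(X,K)$ is *driven by* $v$ if
$$
dX=b(X)\,dt+\sigma(X)\circ dv-dK,\qquad dK\in A(X)\,dt,\qquad X_0=x_0. \tag{2}
$$
Every driver below is the sum of an absolutely continuous process and $\alpha B$, where $\alpha$ is a constant and $B$ is a Brownian motion. For such a driver,
$$
\sigma(X)\circ dv=\sigma(X)\,dv+\alpha^2c(X)\,dt,\qquad c:=\tfrac12\sum_k(D\sigma_k)\sigma_k .
$$
Note that $c$ is Lipschitz.

Let $w$ be the canonical Brownian motion under Wiener measure $P$. Let $\mathcal H$ be the set of locally absolutely continuous $h:\mathbb R_+\to\mathbb R^d$ with $h_0=0$, and let $\mathcal H^\infty$ consist of its smooth elements. For $v=w$ and for $v\in\mathcal H$, equation (2) has a unique solution (see Section 2). We denote it by $S(v)=(X^v,K^v)$.

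**Theorem 1.** *In $C(\mathbb R_+,\mathbb R^{2m})$, with the topology of locally uniform convergence,*
$$
\operatorname{supp}\operatorname{Law}(X^w,K^w)=\overline{S(\mathcal H^\infty)}=\overline{S(\mathcal H)} .
$$
*In particular, the support is also the closure of $\{S(h): h\text{ piecewise smooth},\ h_0=0\}$.*

### Previous results

Ren and Xu [13, Theorem 3.2] proved this, for smooth and piecewise smooth controls, when $b,\sigma\in C_b^3$ and $A=\partial\varphi$. Their $\varphi$ is a proper lower semicontinuous convex function that is bounded on its domain, and this domain is closed with nonempty interior. Their $(\xi,\eta)$ is our $S(h)$, after restoring the initial point omitted from their displayed formula for $\eta$.

They prove the two inclusions separately. One rests on a polygonal Wong–Zakai theorem, obtained through a random time change, tightness, Skorokhod representation and a martingale problem. The other rests on approximate continuity, obtained through small-ball asymptotics, conditional estimates of Lévy's area and exponential moments of $|K|_T$. I know of no other proof of their theorem in its full generality.

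For $A=0$ the theorem is due to Stroock and Varadhan [15]. Simpler proofs of that case were given by Mackevičius [10], Gyöngy and Pröhle [7], and Millet and Sanz-Solé [11]. Ledoux, Qian and Zhang [9] gave a proof by rough paths.

For reflected diffusions, Doss and Priouret [6] treated smooth domains. Ren and Wu [12] treated nonsmooth domains by approximate continuity together with the Wong–Zakai theorems of [2, 17], and also by the method of [11]. They refer to [13] for convex domains. Aida [1] combined Wong–Zakai theorems with rough path estimates.

### What is new

The main contribution is the proof. It consists of one estimate, Proposition 4, applied twice to an Ornstein–Uhlenbeck process. It uses no time discretization, weak convergence, rough paths or small-ball estimates. Unlike even the short proofs for $A=0$, it needs no estimate of iterated integrals of the noise or of its approximations.

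The statement is also stronger than that of [13]. The operator need not be a subdifferential, the boundedness and closedness assumptions on $\varphi$ and its domain disappear, and the coefficients are less regular. The polygonal Wong–Zakai theorem of [13] is neither used nor reproved.

Several ingredients are borrowed:

- Deducing both inclusions from one approximation result and Girsanov's theorem is the strategy of [10, 7, 11].
- Changing variables along the flow of the noise goes back to Doss [5] and Sussmann [16], for scalar or commuting noise. The same flow underlies the discrete construction of diffusions by Stroock and Taniguchi [14].
- Ornstein–Uhlenbeck smoothing is the classical coloured-noise approximation.
- Lemma 2(a) and (b) are due to Cépa [4]. We include their short proofs.

The new observation is that the flow removes a radial drift exactly, even when the $\sigma_k$ do not commute.

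## 2. Preliminaries

Besides basic stochastic calculus and smooth dependence for ordinary differential equations, we use three standard results.

**Resolvents** [3, Chapter II]. The set $\overline{D(A)}$ is convex. The maps $J_\varepsilon=(I+\varepsilon A)^{-1}$ are everywhere defined and $1$-Lipschitz, and $J_\varepsilon y\to y$ as $\varepsilon\downarrow0$ for $y\in\overline{D(A)}$.

**Well-posedness** [4]. Equation (2) with $v=w$, whose Itô coefficients are Lipschitz, has a unique strong solution. Also, every continuous path $y$ with $y_0\in\overline{D(A)}$ has a unique decomposition $y=X+K$ with $dK\in A(X)\,dt$. From the latter, Picard iteration with the bound (3) below gives the unique solution for $v\in\mathcal H$. These facts serve only to define $S$.

**Girsanov's theorem** [8, Theorem 3.5.1 and Corollary 3.5.16]. Let $\theta$ be a progressive functional of $w$ with $|\theta_t|\le C(1+\|w\|_t)$ on $[0,T]$. Then $w-\int_0^\cdot\theta_s\,ds$ is a Brownian motion on $[0,T]$ under a probability equivalent to $P$.

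**Lemma 2.**

(a) *If $dK\in A(X)\,dt$ and $dL\in A(U)\,dt$, then $\langle X-U,dK-dL\rangle\ge0$.*

(b) *There are $a\in\mathbb R^m$ and $r,C>0$, depending only on $A$, such that $dK\in A(X)\,dt$ implies*
$$
r\,d|K|\le\langle X-a,dK\rangle+C(1+|X|)\,dt .
$$

(c) *For $h,g\in\mathcal H$ we have $\|S(h)-S(g)\|_T\le C_{h,T}\int_0^T|\dot h-\dot g|\,dt$.*

*Proof.* (a) Put $M=(X+U)/2$, $p=J_\varepsilon M$ and $q=(M-p)/\varepsilon\in A(p)$. Adding the inequalities (1) for the two pairs gives
$$
\langle X-p,dK\rangle+\langle U-p,dL\rangle\ge2\varepsilon|q|^2dt\ge0 .
$$
As $\varepsilon\downarrow0$, $p\to M$ locally uniformly, and (a) follows.

(b) Choose $a$ and $r$ so that the $2m$ points $p=a\pm mr\,e_i$ lie in $D(A)$, and choose $q\in A(p)$ for each of them. For these constant paths, (1) gives
$$
\pm mr\,dK^i\le\langle X-a,dK\rangle+C(1+|X|)\,dt .
$$
So the right side dominates $mr\,d|K^i|$. Average over $i$ and use $d|K|\le\sum_i d|K^i|$.

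(c) Put $\xi=X^h-X^g$ and $\phi=b(X^h)-b(X^g)+\sigma(X^h)\dot h-\sigma(X^g)\dot g$. Then $\xi+K^h-K^g=\int_0^\cdot\phi\,ds$. By (a), $|\xi_t|^2\le2\int_0^t\langle\xi,\phi\rangle\,ds$. Hence
$$
\|\xi\|_t\le2\int_0^t|\phi|\,ds,\qquad \|K^h-K^g\|_t\le3\int_0^t|\phi|\,ds. \tag{3}
$$
Since $|\phi|\le C(1+|\dot h|)|\xi|+C|\dot h-\dot g|$, Gronwall's lemma applied to $\int_0^t|\phi|\,ds$ gives (c). ∎

## 3. The estimate

For $z\in\mathbb R^d$, let $x\mapsto\Phi(x,z)$ be the time-one flow of the vector field $x\mapsto\sigma(x)z$. The map $\Phi$ is $C^2$ in $(x,z)$. Subscripts on $\Phi$ denote partial derivatives.

**Lemma 3.** *For all $x$ and $z$,*
$$
\Phi_x(x,z)\,\sigma(x)z=\Phi_z(x,z)\,z. \tag{4}
$$
*At $z=0$,*
$$
\Phi=x,\quad \Phi_x=I,\quad \Phi_{xx}=0,\quad \Phi_{z_k}=\sigma_k,\quad \Phi_{xz_k}=D\sigma_k,\quad \Phi_{z_kz_k}=(D\sigma_k)\sigma_k. \tag{5}
$$

*Proof.* The time-$s$ flow of $\sigma(\cdot)z$ is $\Phi(\cdot,sz)$. Therefore $\Phi(\Phi(x,sz),z)=\Phi(x,(1+s)z)$, and differentiating at $s=0$ gives (4). The identities (5) follow by differentiating $\Phi(x,0)=x$ and $\partial_s\Phi(x,se_k)=\sigma_k(\Phi(x,se_k))$. ∎

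**Proposition 4.** *Fix $T,\varepsilon>0$, $R>|x_0|$, $\gamma\in\{0,1\}$ and $h\in\mathcal H^\infty$. There is a function $\omega$, with $\omega(\delta)\to0$ as $\delta\downarrow0$, that has the following property.*

*On any filtered probability space with probability $Q$, let $B$ be a Brownian motion on $[0,T]$, and let*
$$
dZ=dB-\lambda Z\,dt,\qquad Z_0=0, \tag{6}
$$
*where $\lambda$ is a real-valued progressive process with $\int_0^T|\lambda Z|\,dt<\infty$ a.s. Suppose that $(U,L)$ is driven by $\gamma B+h$ and $(X,K)$ is driven by $\gamma B+h-Z$. Then, for $0<\delta\le1$,*
$$
Q\big(\|(X,K)-(U,L)\|_T\ge\varepsilon\big)\le\omega(\delta)+Q\big(\|Z\|_T\ge\delta\big)+Q\big(\|U\|_T+|L|_T\ge R\big). \tag{7}
$$

*Proof.* It suffices to treat small $\delta$. Let
$$
\tau=T\wedge\inf\big\{t:\ |Z_t|\ge\delta\ \text{ or }\ |U_t|+|L|_t\ge R\ \text{ or }\ |(X_t,K_t)-(U_t,L_t)|\ge\varepsilon\big\}.
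$$
We work on $[0,\tau]$, where $|Z_t|\le\delta$, $|U_t|+|L|_t\le R$ and $|X_t|\le R+\varepsilon$.

Below, $C$ denotes a constant, and $o(1)$ denotes a quantity bounded in norm by a deterministic function of $\delta$ that tends to $0$ with $\delta$. These bounds depend only on $A,b,\sigma,x_0,T,\varepsilon,R,h$. In particular, they do not depend on $\lambda$ or on the probability space.

**Step 1: removing the radial drift.** Put $\alpha=\gamma-1$. For $\beta\in\{\alpha,\gamma\}$ put $f^\beta_t(x)=b(x)+\sigma(x)\dot h_t+\beta^2c(x)$. In Itô form,
$$
\begin{aligned}
dU&=f_t^\gamma(U)\,dt+\gamma\sigma(U)\,dB-dL,\\
dX&=f_t^\alpha(X)\,dt+\alpha\sigma(X)\,dB-dK+\lambda\sigma(X)Z\,dt .
\end{aligned}
$$
Let $Y=\Phi(X,Z)$, so that $Y_0=x_0$. Itô's formula gives, with all coefficients evaluated at $(X,Z)$,
$$
\begin{aligned}
dY={}&\lambda\,(\Phi_x\sigma Z-\Phi_zZ)\,dt+(\alpha\Phi_x\sigma+\Phi_z)\,dB-\Phi_x\,dK\\
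&+\Big\{\Phi_xf_t^\alpha+\tfrac12\sum_k\big(\alpha^2\Phi_{xx}[\sigma_k,\sigma_k]+2\alpha\Phi_{xz_k}\sigma_k+\Phi_{z_kz_k}\big)\Big\}\,dt .
\end{aligned}
$$
The term containing $\lambda$ vanishes by (4).

The other coefficients are continuous functions of $(t,X,Z)$, which stays in a fixed compact set. So they differ by $o(1)$ from their values at $(t,X,0)$. By (5), the coefficient of $dB$ there is $(\alpha+1)\sigma=\gamma\sigma$, and the expression in braces is $f_t^\alpha+(2\alpha+1)c=f_t^\gamma$. Thus $Y=X+o(1)$ and
$$
dY=\big(f_t^\gamma(X)+o(1)\big)\,dt+\big(\gamma\sigma(X)+o(1)\big)\,dB-\big(I+o(1)\big)\,dK. \tag{8}
$$

**Step 2: bounding the variation of $K$.** Take $a$ and $r$ from Lemma 2(b). By (8) and Itô's formula,
$$
\begin{aligned}
d|Y-a|^2&\le C\,dt+dN-2\langle X-a,dK\rangle+o(1)\,d|K|\\
&\le C\,dt+dN-\big(2r-o(1)\big)\,d|K| ,
\end{aligned}
$$
where $N$ is an Itô integral with bounded integrand. For small $\delta$ we get $r|K|_\tau\le|x_0-a|^2+CT+N_\tau$. Hence
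$$
E|K|_\tau\le C. \tag{9}
$$

**Step 3: comparing the solutions.** Let $\Delta=Y-U=X-U+o(1)$. This process is bounded and starts at $0$. Since $f_t^\gamma$ and $\sigma$ are Lipschitz, (8) gives
$$
d\Delta=F\,dt+G\,dB-(dK-dL)+o(1)\,dK,\qquad |F|+|G|\le C|\Delta|+o(1). \tag{10}
$$
By Lemma 2(a),
$$
-\langle\Delta,dK-dL\rangle\le o(1)\,(d|K|+d|L|).
$$
Apply Itô's formula to $|\Delta|^2$ and take expectations. Using (9) and $|L|_\tau\le R$, we obtain
$$
E|\Delta_{t\wedge\tau}|^2\le o(1)+C\int_0^tE|\Delta_{s\wedge\tau}|^2\,ds .
$$
Gronwall's lemma gives $\sup_{t\le T}E|\Delta_{t\wedge\tau}|^2=o(1)$. In particular, $E|X_\tau-U_\tau|=o(1)$. Integrating (10) up to $\tau$ and using Itô's isometry, we also get
$$
E|K_\tau-L_\tau|\le E|\Delta_\tau|+E\int_0^\tau|F|\,dt+\Big(E\int_0^\tau|G|^2dt\Big)^{1/2}+o(1)\,E|K|_\tau=o(1).
$$

Suppose that the event on the left of (7) occurs and neither event on the right does. Then $|(X_\tau,K_\tau)-(U_\tau,L_\tau)|=\varepsilon$. By Markov's inequality this has probability $o(1)$, which proves (7). ∎

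## 4. Proof of Theorem 1

Smooth functions are dense in $L^1_{\rm loc}$, so Lemma 2(c) gives $\overline{S(\mathcal H^\infty)}=\overline{S(\mathcal H)}$.

Set $w_t=0$ for $t<0$, and define
$$
h^n_t=n\int_0^te^{-n(t-s)}w_s\,ds=\int_0^\infty e^{-s}\,w_{t-s/n}\,ds,\qquad Z^n=w-h^n .
$$
The first formula shows that $h^n$ is adapted and $C^1$, with $\dot h^n=nZ^n$. Thus $Z^n$ is the Ornstein–Uhlenbeck process
$$
dZ^n=dw-nZ^n\,dt,\qquad Z^n_0=0 .
$$
The second formula and the uniform continuity of $w$ on $(-\infty,T]$ show that $\|Z^n\|_T\to0$ for every path and every $T$.

**The support is contained in $\overline{S(\mathcal H)}$.** The pathwise solution $S(h^n)$ is adapted, by Lemma 2(c), and it is driven by $w-Z^n$. Apply Proposition 4 with $Q=P$, $B=w$, $\gamma=1$, $h=0$ and $Z=Z^n$:
$$
P\big(\|S(h^n)-S(w)\|_T\ge\varepsilon\big)\le\omega(\delta)+P\big(\|Z^n\|_T\ge\delta\big)+P\big(\|X^w\|_T+|K^w|_T\ge R\big).
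$$
Let $n\to\infty$, then $\delta\to0$, then $R\to\infty$. This shows that $S(h^n)\to S(w)$ in probability. Hence $S(w)$ lies almost surely in the closed set $\overline{S(\mathcal H)}$.

**The support contains $\overline{S(\mathcal H^\infty)}$.** Fix $h\in\mathcal H^\infty$ and $T,\varepsilon>0$. Put $Z=h-w$ and
$$
B^n_t=Z_t+n\int_0^tZ_s\,ds=-\Big(w_t-\int_0^t\big(\dot h_s+n(h_s-w_s)\big)\,ds\Big).
$$
By Girsanov's theorem, $B^n$ is a Brownian motion on $[0,T]$ under a probability $Q_n$ equivalent to $P$. Since $dZ=dB^n-nZ\,dt$, the law of $Z$ on $[0,T]$ under $Q_n$ is that of $Z^n$ under $P$.

Stochastic integrals and brackets are unchanged by an absolutely continuous change of measure. So, under $Q_n$, the pair $S(w)$ is still driven by $w=h-Z$. Apply Proposition 4 with $Q=Q_n$, $B=B^n$, $\gamma=0$, $(U,L)=S(h)$ and $R>\|X^h\|_T+|K^h|_T$:
$$
Q_n\big(\|S(w)-S(h)\|_T\ge\varepsilon\big)\le\omega(\delta)+P\big(\|Z^n\|_T\ge\delta\big).
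$$
The right side is less than $1$ if we choose $\delta$ small and then $n$ large. Since $Q_n$ is equivalent to $P$,
$$
P\big(\|S(w)-S(h)\|_T<\varepsilon\big)>0 .
$$
As $T$ and $\varepsilon$ are arbitrary, $S(h)$ belongs to the support. The support is closed, so the proof is complete. ∎

## 5. A by-product: approximate continuity

Theorem 1 used only constant $\lambda$. Allowing a variable $\lambda$ also gives approximate continuity in the uniform norm (compare [13, Section 5]), under our weaker hypotheses.

**Corollary 5.** *For $h\in\mathcal H^\infty$ and $T,\varepsilon>0$,*
$$
\lim_{\delta\downarrow0}P\big(\|S(w)-S(h)\|_T\ge\varepsilon\ \big|\ \|w-h\|_T<\delta\big)=0 .
$$

*Proof.* Put $Z=h-w$ and $\Gamma=\{\|Z\|_T<\delta\}$. By the Cameron–Martin theorem, $Z$ is a Brownian motion on $[0,T]$ under
$$
dP'=\exp\Big(\tfrac12\int_0^T|\dot h|^2dt-\int_0^T\langle\dot h,dZ\rangle\Big)\,dP .
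$$
On $\Gamma$, integration by parts gives $|\int_0^T\langle\dot h,dZ\rangle|\le C\delta$. Hence $P(\cdot\mid\Gamma)\le e^{2C\delta}Q$, where $Q=P'(\cdot\mid\Gamma)$.

By Doob's transform, $Z$ under $Q$ is a Brownian motion with drift $\nabla_z\log\psi(T-t,Z_t)$, where $\psi(s,z)=P(\|z+w\|_s<\delta)$. The function $\psi$ solves the heat equation in the ball with initial value $1$, and is smooth and positive on $[0,T]\times\{|z|<\delta\}$. So the drift is bounded along each path in $\Gamma$.

Moreover, $\psi$ depends on $z$ only through $|z|$. The drift is therefore a scalar multiple of $Z_t$, and (6) holds. Since $Q(\|Z\|_T\ge\delta)=0$, Proposition 4 with $\gamma=0$ and $R>\|X^h\|_T+|K^h|_T$ bounds the conditional probability by $e^{2C\delta}\omega(\delta)$. ∎
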